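\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\xx}{\mathbf x}\newcommand{\zz}{\mathbf z}\newcommand{\pp}{\mathbf p}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}

\begin{document}
\title{Exact Logarithmic Corrections and Luttinger Liquid\\
Relations for Charge and Spin in the 1D Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ground state of the weakly repulsive extended Hubbard chain away
from half filling. We prove that the logarithmic corrections to the response
functions have exponents exactly $-3/2$ and $1/2$, and we determine the universal
$\log\log$ term which follows. A single parameter $K$ and two velocities give the
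critical exponents, the charge and spin susceptibilities and both Drude weights.
All the Schwinger functions converge to those of the spinning Luttinger model,
with no logarithmic factor, so that spin-charge separation is asymptotically
exact. This answers the questions left open by Benfatto, Falco and Mastropietro.
\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

According to Haldane's {\it Luttinger liquid conjecture} \cite{Ha}, the low
energy behavior of a gapless chain of fermions with $SU(2)$ symmetry is fixed by
three numbers: a parameter $K$, a charge velocity and a spin velocity. Exponents
and thermodynamic quantities should depend on them as in the solvable Luttinger
model \cite{ML}. The Bethe ansatz \cite{LW} has not given a proof of this for the
Hubbard chain, and it does not apply to a general short range interaction.

The main obstacle is the {\it backward scattering}, which is absent from the
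Luttinger model and decays only as the inverse logarithm of the distance
\cite{So}. Non rigorous Renormalization Group (RG) arguments predict that it
multiplies the response functions by $(\log r)^{-3/2}$ or $(\log r)^{1/2}$
\cite{GS,AGSZ}. For the Heisenberg chain they also predict a $\log\log$ term and
a universal $1/\log$ correction to the spin susceptibility \cite{EAT,Lu}.

The Luttinger liquid relations were proved for spinless fermions in \cite{BM10}.
The spinning case was treated by Benfatto, Falco and Mastropietro \cite{BFM},
building on \cite{BM01,M05}; the published version is \cite{BFM1,BFM2}. They
expressed all the exponents through one parameter $K$ and proved the relation
$v^2=D/\kappa$ for the charge. They left four questions open.
\begin{enumerate}
\item The exponents of the logarithms were found only up to $O(\lambda)$, where
$\lambda$ is the coupling, and they were allowed to depend on the point. Are they
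universal constants?
\item The charge susceptibility $\kappa$ and the Drude weight $D$ were expressed
through a second parameter $\bar K$, known to agree with $K$ only at first order.
Is $\bar K=K$?
\item Is the velocity $v$ equal to the charge velocity of the two-point function?
\item Is there a Luttinger liquid relation for the spin transport?
\end{enumerate}
We answer all four affirmatively, under the same hypotheses. Among the other
rigorous results, \cite{FM} proves spin-charge separation for chiral fermions,
and \cite{MP,PSS} treat systems whose reference model has only density-density
interactions. Exact logarithmic exponents were obtained by Falco \cite{Fa} for
the two dimensional Coulomb gas, by a different method.

The RG flow converges to an interacting fixed point, so that the coefficients
which produce the logarithms are infinite series in $\lambda$. We determine their
ratios without computing any graph. We split the backward coupling into three
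couplings, one for each spin axis. A finite symmetry group then leaves very few
free coefficients in the flow. Each of them can be read off on a coordinate axis,
where the model is solvable. Anisotropic couplings, and the matching of the
isotropic point with the solvable line, are familiar in the physical literature
\cite{GS,Lu,GLM}. The multiscale expansion, the effective model and the idea of
comparing its Ward identities with the lattice ones come from \cite{BM10,BFM}.

\subsection{The model and the observables}

On a ring of $L$ sites, with spin $s=\pm$, the Hamiltonian is
\begin{equation}
H=-\frac12\sum_{x,s}(a^+_{x,s}a^-_{x+1,s}+a^+_{x+1,s}a^-_{x,s})
+\bar\mu\sum_x\rho^C_x+\lambda\sum_{x,y}v(x-y)\rho^C_x\rho^C_y ,
\end{equation}
where $v$ is real, even and exponentially decaying. Put $e^C_s=1$, $e^S_s=s$. For
$\alpha=C,S$, the charge and spin densities and currents are
\[
\rho^\alpha_x=\sum_s e^\alpha_s a^+_{x,s}a^-_{x,s},\qquad
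J^\alpha_x=\frac1{2i}\sum_s e^\alpha_s(a^+_{x+1,s}a^-_{x,s}-a^+_{x,s}a^-_{x+1,s}).
\]
The singlet and triplet Cooper densities are
\[
\rho^{SC}_x=\frac12\sum_{\eps,s}s\,a^\eps_{x,s}a^\eps_{x,-s},\qquad
\rho^{TC}_x=\frac12\sum_{\eps,s}a^\eps_{x,s}a^\eps_{x+1,-s}.
\]
By $SU(2)$ invariance, one spin component and one triplet component suffice.

We write $\xx=(x,x_0)$, with $x_0$ the imaginary time. The symbol $\la\cdot\ra$
is the time ordered Gibbs expectation in the limit $L\to\infty$, followed by the
zero temperature limit; semicolons denote truncation. The {\it response
functions} are $\Omega_\alpha(\xx)=\la\rho^\alpha_\xx;\rho^\alpha_0\ra$. Their
Fourier transforms $\hat\Omega_\alpha(\pp)$, $\pp=(p,p_0)$, are taken in the
sense of distributions, in which they commute with the limits. For $\alpha=C,S$,
with $\tau_x$ the hopping energy of one bond, let
\[
\hat D_\alpha(\pp)=-\la\tau_x\ra-\sum_x\int dx_0\,e^{i\pp\xx}\la J^\alpha_\xx;J^\alpha_0\ra .
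\]
The {\it susceptibilities} and the {\it Drude weights} are
\[
\kappa_\alpha=\lim_{p\to0}\hat\Omega_\alpha(p,0),\qquad
D_\alpha=\lim_{p_0\to0}\hat D_\alpha(0,p_0).
\]

Throughout the paper we make the assumptions of \cite{BFM}:
\begin{equation}\label{hyp}
\bar p_F:=\arccos\bar\mu\ne0,\pi/2,\pi,\qquad \hat v(2\bar p_F)>0,\qquad
0<\lambda<\lambda_0,
\end{equation}
with $\lambda_0=\lambda_0(\bar\mu,v)$ small enough. We call
$p_F=\bar p_F+O(\lambda)$ the interacting Fermi momentum of \cite{BFM1}, and
$v_F=\sin p_F$. Given two velocities $v_C,v_S$, we set, for $\om=\pm$,
\[
w_{\alpha,\om}=v_\alpha x_0+i\om x,\qquad r_\alpha=|w_{\alpha,\om}|,\qquad
\Theta_\alpha=\frac{v_\alpha^2x_0^2-x^2}{r_\alpha^4}.
\]
All the logarithms will appear through the function
\[
\ell(r)=\log r+\tfrac12\log\log r .
\]

\subsection{Exact logarithmic corrections}

\begin{theorem}\label{th1}
Under the conditions \eqref{hyp} there are $K=1+O(\lambda)$, velocities
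$v_C,v_S=v_F+O(\lambda)$, $\vartheta>0$ and non zero constants
$A_\alpha,\tilde A$ such that, as $|\xx|\to\infty$,
\[
\Omega_\alpha(\xx)=\Omega^{(0)}_\alpha(\xx)+\cos(2p_Fx)\,\Omega^{(1)}_\alpha(\xx)
+O(|\xx|^{-2-\vartheta}),
\]
where, with $\ell=\ell(|\xx|)$ and $4\eta=K+K^{-1}-2$,
\begin{align*}
\Omega^{(0)}_C&=\frac{K}{\pi^2}\Theta_C+O\Big(\frac1{|\xx|^{2}\ell^{2}}\Big),&
\Omega^{(1)}_C&=A_C\frac{\ell^{-3/2}}{r_C^{K}r_S}\,[1+O(\ell^{-1})],\\
\Omega^{(0)}_S&=\frac{1}{\pi^2}\Big(1+\frac1{2\ell}\Big)\Theta_S
 +O\Big(\frac1{|\xx|^{2}\ell^{2}}\Big),&
\Omega^{(1)}_S&=A_S\frac{\ell^{1/2}}{r_C^{K}r_S}\,[1+O(\ell^{-1})],\\
\Omega^{(0)}_{SC}&=A_{SC}\frac{\ell^{-3/2}}{r_C^{1/K}r_S}\,[1+O(\ell^{-1})],&
\Omega^{(1)}_{SC}&=\frac{\tilde A}{r_C^{4\eta}}\Big[\Theta_C
 +O\Big(\frac1{|\xx|^{2}\ell}\Big)\Big],\\
\Omega^{(0)}_{TC}&=A_{TC}\frac{\ell^{1/2}}{r_C^{1/K}r_S}\,[1+O(\ell^{-1})],&
\Omega^{(1)}_{TC}&=0 .
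\end{align*}
The functions $\Omega^{(i)}_\alpha$ are of class $C^1$ on $\mathbb R^2$ outside a
disc. The gradient of each error term in these eight formulas obeys the same
bound, divided by $|\xx|$.
\end{theorem}

Our $K$ is that of \cite{BFM}, since it gives the same powers of $|\xx|$. A
change of the unit of length shifts $\ell$ by a constant, so the relative error
$O(\ell^{-1})$ is the order at which non universal terms are expected.

\subsection{The Luttinger liquid relations for charge and spin}

\begin{theorem}\label{th2}
Let $K,v_C,v_S$ be the constants of Theorem \ref{th1}. Put $\ell=\ell(1/|\pp|)$,
$k_C=K$ and $k_S=1+1/(2\ell)$. For $\alpha=C,S$, the functions
$\hat\Omega_\alpha$ and $\hat D_\alpha$ are continuous for small $\pp\ne0$ and,
as $\pp\to0$,
\begin{equation}\label{four}
\hat\Omega_\alpha(\pp)=\frac{2k_\alpha}{\pi v_\alpha}
\frac{v_\alpha^2p^2}{p_0^2+v_\alpha^2p^2}+O(\ell^{-2}),\qquad
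\hat D_\alpha(\pp)=\frac{2k_\alpha v_\alpha}{\pi}
\frac{p_0^2}{p_0^2+v_\alpha^2p^2}+O(\ell^{-2}).
\end{equation}
In particular
\begin{equation}
\kappa_C=\frac{2K}{\pi v_C},\qquad D_C=\frac{2Kv_C}{\pi},\qquad
\kappa_S=\frac{2}{\pi v_S},\qquad D_S=\frac{2v_S}{\pi}.
\end{equation}
\end{theorem}

Hence every critical exponent is determined by
$K=\frac\pi2\sqrt{\kappa_CD_C}$, while $\kappa_SD_S=4/\pi^2$ whatever the
interaction. The factor $2$ counts the spin states: $\kappa_C=2/(\pi v_F)$ at
$\lambda=0$. It is omitted in Theorem 1.2 of \cite{BFM}. Once it is restored,
\eqref{four} says that $\bar K=K$ and $v=v_C$.

\subsection{Spin-charge separation}

Let $S^0_{\underline\om}$ be the expectation of
$\prod_{i=1}^{2n}\psi^{\eps_i}_{\xx_i,\om_i,s_i}$ given by the fermionic Wick rule
with $\la\psi^-_{\xx,\om,s}\psi^+_{0,\om',s'}\ra
=\delta_{\om\om'}\delta_{ss'}/(2\pi w_{S,\om})$. Using the principal square root,
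define
\[
\Gamma_{\om,\om}=r_C^{\eta}\,(w_{C,\om}/w_{S,\om})^{1/2},\qquad
\Gamma_{\om,-\om}=r_C^{(1/K-K)/4}.
\]

\begin{theorem}\label{th3}
With the same $K,v_C,v_S$, there is $A>0$ such that the following holds for every
$n\ge1$ and $R>1$. If $r/R\le|\xx_i-\xx_j|\le Rr$ for $i\ne j$ and $r\to\infty$,
then
\[
\Big\la\prod_{i=1}^{2n}a^{\eps_i}_{\xx_i,s_i}\Big\ra=
A^n\sum_{\underline\om}e^{ip_F\sum_i\eps_i\om_ix_i}\,S^0_{\underline\om}
\prod_{i<j}\Gamma_{\om_i,\om_j}(\xx_i-\xx_j)^{\eps_i\eps_j}
+O\Big(\frac{r^{-n(1+\eta)}}{\log r}\Big).
\]
Moreover $v_C-v_S=2\lambda\hat v(0)/\pi+O(\lambda^2)$.
\end{theorem}

For $n=1$ the leading term is
$\frac A{2\pi}\sum_\om e^{-i\om p_Fx}r_C^{-\eta}w_{C,\om}^{-1/2}w_{S,\om}^{-1/2}$.
In \cite{BFM} this form was obtained up to a factor $(\log r)^{O(\lambda)}$, which
is now excluded.

The three theorems are statements at fixed $\lambda$: the constants in the errors
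for large distance or small momentum may depend on it. We prove nothing about
strong coupling or the half filled band.

\subsection{Contents of the paper}

\begin{enumerate}
\item In \S\ref{sec2} we recall the multiscale expansion and reduce the flow to a
map in six dimensions. The power counting for the observables is in Appendix
\ref{app}.
\item In \S\ref{sec3} we solve the effective model and use it to describe a
family of fixed points of this map.
\item In \S\ref{sec4} we deduce the flow of the Hubbard model, the logarithmic
corrections and Theorem \ref{th3}.
\item In \S\ref{sec5} we fix the remaining amplitudes by the lattice conservation
laws, and complete the proofs of Theorems \ref{th1} and \ref{th2}.
\end{enumerate}
The results used without proof are (R1)--(R3) in \S\ref{known}, (R4) in
\S\ref{ward}, and the center manifold theorem.

\section{RG Analysis with Three Spin Couplings}\label{sec2}

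\subsection{The multiscale expansion}\label{known}

We use the integration scheme of \cite[\S2.2]{BFM}, with scaling parameter
$\gamma>1$. After the ultraviolet integration, the Grassmann fields
$\psi^\pm_{\om,s}$ at distance of order $\gamma^h$ from the Fermi points
$\om p_F$ are integrated for $h=0,-1,\dots$. At each step a kinetic term with
coefficient $z_h$ is moved into the measure and the fields are rescaled. The
{\it local part} of the effective potential is extracted by Taylor expansion of
its kernels at zero momentum.

Put $\rho_{\om,s}=\psi^+_{\om,s}\psi^-_{\om,s}$ and
$\rho^\mu_\om=\psi^+_\om\sigma^\mu\psi^-_\om$, where $\sigma^0=1$ and
$\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. We write the marginal local
terms as
\begin{equation}\label{loc}
\int d\xx\Big[\delta\sum_{\om,s}\psi^+_{\om,s}\,i\om v_F\partial_x\psi^-_{\om,s}
+g_4\sum_\om\rho_{\om,+}\rho_{\om,-}+\frac{g_c}2\rho^0_+\rho^0_-
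-\frac12\sum_{i=1}^3y_i\,\rho^i_+\rho^i_-\Big],
\end{equation}
and set $u=(g_c,g_4,\delta)$, $y=(y_1,y_2,y_3)$, $b=(u,y)$. The couplings
$g_1,g_2$ of \cite{BFM} correspond to $g_c=2g_2-g_1$ and $y=(g_1,g_1,g_1)$.

The {\it effective model} \cite[\S3.1]{BFM}, with no backward scattering, is
defined on $\mathbb R^2$. It has four species $a=(\om,s)$, propagator
$(-ik_0+\om ck)^{-1}$ with $c=v_F(1+\delta)$, and interaction
$\frac12\sum_{a,a'}\lambda_{aa'}\int\rho_a\,(f*\rho_{a'})$. We take $f$ Gaussian,
with $\hat f(0)=1$. The entry $\lambda_{aa'}$ is $0$, $g_4$, $g_\parallel$,
$g_\perp$ for $a'=a$, $(\om,-s)$, $(-\om,s)$, $(-\om,-s)$ respectively. The bare
value of $b$ thus has $g_c=g_\parallel+g_\perp$ and $y=(0,0,g_\perp-g_\parallel)$.

Below, $\epsilon$ is a small bound on the couplings, and $\vartheta>0$ is a fixed
exponent, which may be lowered finitely many times. We use the following results.

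\begin{description}
\item[(R1) Tree bound] (\cite[\S3, Theorem 3.12]{BM01}, \cite[\S3]{M05}).
The kernels generated on each scale are sums over trees. The endpoints are local
terms of the preceding scales, or irrelevant terms of scale $0$. A vertex $v$ is a
cluster of endpoints connected by propagators of scale $\ge h_v$, and $P_v$ is its
set of external fields. Each truncated expectation is written as a spanning tree
of propagators times a Gram determinant. If the couplings and the $z_j$, possibly
complex, are bounded by $\epsilon$, a tree with $n$ endpoints is bounded, in the
units of the scale of its root, by
\begin{equation}\label{tree}
(C\epsilon)^n\prod_v\gamma^{-D_v+C\epsilon|P_v|},\qquad D_v=\tfrac12|P_v|-2+r_v .
\end{equation}
The product is over the proper subclusters, one factor for each scale. The gain
$r_v$ from the subtraction of the local part is $2,1,0$ for $|P_v|=2$, $4$,
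$\ge6$. For every $c'>0$, the sum of $\prod_v\gamma^{-c'|P_v|}$ over the trees and
the sets $P_v$, with one scale fixed, is at most $C^n$. These estimates are uniform
in the volume and do not depend on the spin structure of the endpoints.

\item[(R2) Hubbard model] (\cite[\S2.3, Lemma 2.5]{BFM}, \cite{BFM1,BFM2}).
The running couplings are $b_h=(u_h,g_h,g_h,g_h)=O(\lambda)$. As $h\to-\infty$,
$|h|g_h$ stays between two positive constants, and $u_h$ has a limit $u_*$, in
which $g_4=2\lambda\hat v(0)+O(\lambda^2)$. The relevant coupling is
$O(\lambda\gamma^{\vartheta h})$. The propagator of scale $h$ is the Dirac one,
with velocity $v_F$, plus a term whose bounds are smaller by $\gamma^{\vartheta h}$.

\item[(R3) Effective model] (\cite[\S3.6, App.~B, C]{BFM}, \cite{BFM2}).
For all small real $g_\parallel,g_\perp,g_4,\delta$ the cutoffs can be removed.
The scales $h\le0$ are described by the same expansion, with the Dirac propagators
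of velocity $v_F$. The couplings $b_h$ have $y_1=y_2=0$ and converge exponentially
fast. Their limit is a continuous function of the bare couplings, equal to them up
to second order terms.
\end{description}
In both models the kernels produced by the ultraviolet integration, including
those with sources, have fast decay on scale $1$.

We call $b=(u,0,0,y_3)$ an {\it axial point}. By (R3) and Brouwer's theorem, every
small axial point is the limit of the flow of some effective model.

\subsection{Symmetries and observables}\label{sym}

The {\it Dirac expansion} is the tree expansion on $\mathbb R^2$, with Dirac
propagators, endpoints \eqref{loc} and scales in $\mathbb Z$. It is defined for
all small $y$. For every $y$ it is invariant under
\begin{itemize}
\item a separate phase transformation for each $\om$;
\item the spin rotations by $\pi$ around the three axes;
\item $\psi_\xx\to i\psi_{-\xx}$, the reflection $(x,\om)\to(-x,-\om)$, and
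$\psi^+\leftrightarrow\psi^-$;
\item complex conjugation combined with $x\to-x$, if the couplings are real.
\end{itemize}
Hence the local terms which it generates are again of the form \eqref{loc}, with
real coefficients. We consider the operators $t=\psi^\pm_{\om,s}$ and
\begin{equation}\label{ops}
\begin{gathered}
n^\mu=\rho^\mu_++\rho^\mu_-,\qquad j^\mu=\rho^\mu_+-\rho^\mu_-,\qquad
W^\mu=\psi^+_+\sigma^\mu\psi^-_-,\\
P^\mu=(\psi^-_+)^Ti\sigma^2\sigma^\mu\psi^-_-,\qquad
\Pi_\om=\psi^-_{\om,+}\psi^-_{\om,-},
\end{gathered}
\end{equation}
together with their conjugates $\bar t$, in which $\psi^+$ and $\psi^-$ are
exchanged. We call $d_t$ half the number of fields in $t$, and we also write $C,S$
for $\mu=0,3$. The above symmetries distinguish these operators from each other, so
they do not mix under the flow.

Other transformations act on $y$. The spin rotations by $\pi/2$ permute the $y_i$
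and the indices in \eqref{ops}. The transformation
\[
R_i:\quad\psi^-_+\to\sigma^i\psi^-_+,\qquad\psi^+_+\to\psi^+_+\sigma^i,
\qquad\psi^\pm_-\to\psi^\pm_-
\]
changes the sign of the two $y_j$ with $j\ne i$. It permutes the operators
\eqref{ops} up to phases; in particular it exchanges $W^0$ with $W^i$, $P^0$ with
$P^i$, and $n^k$ with $j^k$ for $k\ne0,i$. We call $\mathcal S$ the finite group
generated by these transformations.

The local parts of the lattice observables are combinations of the following terms
and their conjugates \cite[\S2.2]{BFM}:
\[
\begin{array}{ll}
a^\eps_{\xx,s}:\ e^{i\eps\om p_Fx}\psi^\eps_{\om,s};\qquad&
\rho^\alpha\ (\alpha=C,S):\ n^\alpha,\ e^{2ip_Fx}W^\alpha;\qquad J^\alpha:\ j^\alpha;\\[2pt]
\rho^{TC}:\ P^3;&\rho^{SC}:\ P^0,\ e^{-2i\om p_Fx}\Pi_\om .
\end{array}
\]
For $J^\alpha$ we used that it is odd under time reversal, while $n^\alpha$ and
$W^\alpha$ are even. In the effective model, $n^\alpha$ and $j^\alpha$
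($\alpha=C,S$) are generated by sources coupled to the $\rho_a$. In every other
observable of that model we replace each field by $\phi*\psi$. Here $\hat\phi$ is
smooth and radial, $\hat\phi(0)=1$, and its support is so small that the
ultraviolet fields do not contribute.

Let $Y^t_h$ be the coefficient of $t$ in the local part of the observable on scale
$h$, in terms of the rescaled fields. The initial value $Y^t_0$ is close to its
free value, which is not zero. We set
\[
m^t_h=\log_\gamma(Y^t_h/Y^t_{h+1}),\qquad \xi_h=\big(b_h,z_h,(m^t_h)_t\big),
\]
with $m^t_0=0$, and $\xi_h=0$ for $h>0$.

In the effective model we also need the quartic operators
\[
U^\pm=\psi^+_{+,+}\psi^-_{+,-}\psi^+_{-,\mp}\psi^-_{-,\pm},\qquad
\rho^1_+\rho^1_-\pm\rho^2_+\rho^2_-=2(U^\pm+\bar U^\pm).
\]

We say that a function of a sequence $(\xi_k)$ has {\it short memory} if
$F=\sum_{k\ge0}F_k$, where $F_k$ depends only on the $\xi_j$ with $|j|\le k$, is
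analytic for $|\xi_j|<\epsilon_0$, and satisfies $|F_k|\le C\gamma^{-\vartheta k}$.
On the polydisc of radius $\epsilon_0/2$, Cauchy's estimate then gives
\begin{equation}\label{lip}
|F(\xi)-F(\xi')|\le C\sum_k\gamma^{-\vartheta|k|}|\xi_k-\xi'_k| .
\end{equation}

\begin{lemma}\label{lemtree}
The Dirac expansion defines functions $B$ and $G_{\underline t}$ with short
memory, covariant under $\mathcal S$, such that the following holds in both models.

{\rm(a)} One has $|\xi_h|\le C\epsilon$ and
\begin{equation}\label{flow}
\xi_{h-1}=B(\xi_h,\xi_{h+1},\dots)+O(\epsilon\gamma^{\vartheta h}).
\end{equation}
The $b$ component of $B(\xi_0,\xi_1,\dots)$ is $b_0$ plus second order terms, and
$B=0$ if all the $b_k$ vanish.

{\rm(b)} Consider $q\ge2$ observables at mutual distances of order $\gamma^{-h}$.
Their truncated correlation is a sum, over the operators $t_i$ in their local
parts, of the corresponding phases times
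\begin{equation}\label{corr}
\mathcal G_{\underline t}(\underline\xx)=
\Big[\prod_{i=1}^q\gamma^{d_{t_i}h}Y^{t_i}_h\Big]\,
G_{\underline t}\big(\gamma^h\underline\xx;(\xi_{h+k})_{k\in\mathbb Z}\big),
\end{equation}
plus a remainder bounded by $C\gamma^{\vartheta h}$ times the largest square
bracket. The right side of \eqref{corr} does not depend on $h$. The short memory
bound for $G_{\underline t}$ holds in the $C^1$ norm on compact sets of distinct
points, and $G_{\underline t}(\cdot\,;0)$ is the free correlation.

{\rm(c)} In the effective model, {\rm(b)} also holds for
$\la U^\pm;\bar U^\pm\ra$, with $m^{U^\pm}$ added to $\xi$. Moreover
\begin{equation}\label{quart}
Y^{U^\pm}_{h-1}=\sum_{k\ge0}c^\pm_k(\xi_h,\xi_{h+1},\dots)\,Y^{U^\pm}_{h+k}
+O(\epsilon\gamma^{\vartheta h}),\qquad
c^\pm_k=\frac{\partial B_{y_1}}{\partial y_{1,k}}\pm
\frac{\partial B_{y_1}}{\partial y_{2,k}} .
\end{equation}
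\end{lemma}

For the response functions this restates \cite[\S\S2.3--2.5]{BFM}. The version
which we need is derived from (R1) in Appendix \ref{app}.

\subsection{Removal of the memory}

\begin{lemma}\label{lemcm}
Near $0\in\mathbb R^6$ there are functions $\Phi(b)$ and
$\bar\xi(b)=(b,\bar z(b),\bar m(b))$, of class $C^5$ and covariant under
$\mathcal S$, such that in both models, for some $\theta>0$,
\begin{equation}\label{red}
b_{h-1}=\Phi(b_h)+O(\gamma^{\theta h}),\qquad
\xi_h=\bar\xi(b_h)+O(\gamma^{\theta h}).
\end{equation}
If an axial point $b$ is fixed by $\Phi$, the vectors $(0;1,\pm1,0)$ are
eigenvectors of $D\Phi(b)$. Their eigenvalues $\Lambda_\pm$ satisfy
\begin{equation}\label{char}
\Lambda_\pm=\sum_{k\ge0}c^\pm_k\big(\bar\xi(b),\bar\xi(b),\dots\big)\Lambda_\pm^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Hilbert space of the real histories $\Xi=(\xi_0,\xi_1,\dots)$ with
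$\|\Xi\|^2=\sum_k\gamma^{-\vartheta k/4}|\xi_k|^2$. Compose each argument of $B$
with a smooth radial map, equal to the identity near $0$ and with range in the ball
of radius $\epsilon_0/2$. Since $\max_{j\le k}|\xi_j|\le\gamma^{\vartheta k/8}\|\Xi\|$,
the derivatives of $B_k$ of order $n$ are $O(\gamma^{-\vartheta k(1-n/8)})$. Hence
$T\Xi=(B(\Xi),\xi_0,\xi_1,\dots)$ is of class $C^6$. It commutes with $\mathcal S$,
which acts by isometries.

By Lemma \ref{lemtree}(a), $DT(0)$ preserves the coordinate $b_0$. On the subspace
$b_0=0$ it is block triangular, and its diagonal blocks are shifts of norm
$\gamma^{-\vartheta/8}$. So its spectrum consists of the eigenvalue $1$, with
multiplicity six, and of a part in the disc of radius $\gamma^{-\vartheta/8}$.

For such a map, the center manifold theorem (\cite[\S2]{MM}; \cite{Ru} for the
version with symmetry) gives a local invariant manifold of class $C^5$, tangent to
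the eigenspace of $1$ and invariant under $\mathcal S$. It is a graph
$b_0\mapsto\bar\Xi(b_0)$, and it is attracting: in an equivalent norm,
$d(\Xi)=\|\Xi-\bar\Xi(b_0)\|$ satisfies $d(T\Xi)\le\varrho\,d(\Xi)$ near $0$, with
$\varrho<1$. Let $\bar\xi(b)$ be the first entry of $\bar\Xi(b)$, and $\Phi$ the
map induced by $T$.

The histories $\Xi_h=(\xi_h,\xi_{h+1},\dots)$ stay close to $0$. By \eqref{flow},
$d(\Xi_{h-1})\le\varrho\,d(\Xi_h)+C\gamma^{\vartheta h}$, which gives \eqref{red}.

An axial point is invariant under $R_3$ and under $y_1\leftrightarrow y_2$. The two
vectors $(0;1,\pm1,0)$ are the only ones with their parities under these maps, so
they are eigenvectors. At a fixed point, $\bar\Xi(b)$ is a constant sequence, and
$D\bar\Xi(b)$ maps the two vectors to eigenvectors of $DT$. Since $T$ is a shift,
the $k$-th entry of such an eigenvector is $\Lambda_\pm^{-k}$ times the first one.
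Its $u$ and $z$ components vanish, because it is odd under $R_3$. As $B_{y_1}$ does
not depend on $m$, the $y_1$ component of the eigenvalue equation is \eqref{char}.
\end{proof}

From now on $G_{\underline t}(\cdot\,;b)$ denotes $G_{\underline t}$ evaluated on
the constant sequence $\bar\xi(b)$. It is of class $C^5$ in $b$.

\section{The Effective Model and the Axial Fixed Points}\label{sec3}

\subsection{Ward identities}\label{ward}

Let $\partial_\om=\partial_{x_0}+i\om c\,\partial_x$, and let
$X=\prod_j\psi^{\eps_j}_{\xx_j,a_j}$.

\begin{description}
\item[(R4) Ward identities and Schwinger--Dyson equation]
(\cite[\S\S3.2, 3.3]{BFM}, \cite{BFM2}).
After removal of the cutoffs, with a source $\sum_a\int J_a\rho_a$, the identity
\begin{equation}\label{WI}
\partial_\om\rho_a-\frac1{4\pi c}\partial_{-\om}\sum_{a'}\lambda_{aa'}f*\rho_{a'}
=\sum_j\eps_j\delta_{a,a_j}\delta_{\xx_j}-\frac1{4\pi c}\partial_{-\om}J_a
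\end{equation}
holds inside $\la\,\cdot\,X\ra$, in the sense of distributions. At $J=0$, and up to
the contact terms of the free theory, one has in the same sense
\begin{equation}\label{SD}
\partial_\om\psi^\eps_a=\eps\sum_{a'}\lambda_{aa'}(f*\rho_{a'})\,\psi^\eps_a .
\end{equation}
\end{description}

Put $\nu_C=-\nu_S=g_4/4\pi c$ and $\nu'_{C},\nu'_S=(g_\parallel\pm g_\perp)/4\pi c$.
For $\alpha=C,S$, define the positive numbers $K_\alpha,v_\alpha$ and the normalized
densities and currents by
\begin{equation}\label{Kv}
\begin{gathered}
K_\alpha v_\alpha=c\,\frac{1+\nu_\alpha-\nu'_\alpha}{1-\nu_\alpha+\nu'_\alpha},\qquad
\frac{v_\alpha}{K_\alpha}=c\,\frac{1+\nu_\alpha+\nu'_\alpha}{1-\nu_\alpha-\nu'_\alpha},\\
N^\alpha=(1-\nu_\alpha-\nu'_\alpha)\,n^\alpha,\qquad
I^\alpha=c\,(1+\nu_\alpha-\nu'_\alpha)\,j^\alpha .
\end{gathered}
\end{equation}
In this section $w_{\alpha,\pm}$, $r_\alpha$ and $\Theta_\alpha$ are built with
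these velocities. The field $\psi^\eps_{\om,s}$ carries the charges
$Q_\alpha=\eps e^\alpha_s$ and $\tilde Q_\alpha=\eps\om e^\alpha_s$, which are
additive for products.

Since $\hat f=1+O(|\pp|^2)$, the leading large distance part of the solution of
\eqref{WI} is obtained by replacing $f$ with $\delta$. We do so, multiply by
$e^\alpha_s$ or by $\om e^\alpha_s$, and sum over $a$. Dropping $\alpha$, we get
\begin{equation}\label{hydro}
\partial_{x_0}N+i\partial_xI=\varsigma,\qquad
\frac1{Kv}\partial_{x_0}I+\frac{iv}K\partial_xN=\tilde\varsigma .
\end{equation}
The solution is
\begin{equation}\label{sol}
N\pm I/v=\frac1{2\pi w_\pm}*(\varsigma\pm K\tilde\varsigma).
\end{equation}
For $J=0$ one has $\varsigma=\sum_jQ_j\delta_{\xx_j}$ and
$\tilde\varsigma=\sum_j\tilde Q_j\delta_{\xx_j}$. Then \eqref{sol} gives the leading
part of $\la N;X\ra/\la X\ra$ and $\la I;X\ra/\la X\ra$.

A source $\int Jn^\alpha$ gives $\varsigma=-\partial_{x_0}J/\pi c$ and
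$\tilde\varsigma=i\partial_xJ/\pi$. For a source $\int Jj^\alpha$ these two
expressions are exchanged. Hence $\la N;n\ra\sim(K+v/c)\Theta/2\pi^2$ and
$\la I;j\ra\sim v(1+Kv/c)\Theta/2\pi^2$. By \eqref{Kv}, $K+v/c=2K/(1-\nu-\nu')$ and
$1+Kv/c=2/(1-\nu+\nu')$. Therefore, up to $o(|\xx|^{-2})$,
\begin{equation}\label{NN}
\la N^\alpha_\xx;N^\alpha_0\ra=\frac{K_\alpha}{\pi^2}\Theta_\alpha,\qquad
\la I^\alpha_\xx;I^\alpha_0\ra=\frac{K_\alpha v_\alpha^2}{\pi^2}\Theta_\alpha .
\end{equation}

\subsection{Solution of the closed equations}

The next lemma is in \cite[\S\S3.4, 3.5]{BFM} for two and four fields. We need the
general case, since $\la U^\pm;\bar U^\pm\ra$ contains eight.

\begin{lemma}\label{lemsol}
Let $\la\cdot\ra_0$ be the free expectation with velocity $c$. Then
\begin{equation}\label{exact}
\la X\ra=\la X\ra_0\,\exp\sum_{i<j}\eps_i\eps_j\Delta_{a_ia_j}(\xx_i-\xx_j),
\end{equation}
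where $\Delta$ is smooth and $|\Delta(\xx)|\le C\epsilon\log(2+|\xx|)$. At infinity,
$\Delta_{aa'}=\Delta^\infty_{aa'}+C_{aa'}+o(1)$, with constants $C_{aa'}$ and
\[
\Delta^\infty_{aa'}=\sum_{\alpha=C,S}\sum_{\chi=\pm}q^{\alpha\chi}_aq^{\alpha\chi}_{a'}
\log w_{\alpha,\chi}-\delta_{aa'}\log(cx_0+i\om x),\qquad
q^{\alpha\chi}_a=e^\alpha_s\frac{1+\chi\om K_\alpha}{\sqrt{8K_\alpha}} .
\]
\end{lemma}

The logarithms are continued together from the half line $x=0$, $x_0>0$. Their sum
is single valued, because
$\sum_{\alpha,\chi}\chi q^{\alpha\chi}_aq^{\alpha\chi}_{a'}=\om\delta_{aa'}$.

\begin{proof}
Let $\mathsf D$ and $\tilde{\mathsf D}$ be the diagonal matrices of the symbols of
$\partial_\om$ and $\partial_{-\om}$, and $\mathsf L=\hat f\,(\lambda_{aa'})$. By
\eqref{WI}, inserting $\sum_{a'}\lambda_{aa'}(f*\rho_{a'})(\zz)$ multiplies
$\la X\ra$ by $\sum_j\eps_jF_{aa_j}(\zz-\xx_j)$, where
$\hat F=\mathsf L(\mathsf D-\tilde{\mathsf D}\mathsf L/4\pi c)^{-1}$. The function
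$F$ is smooth and odd. Define
\[
\Delta(\xx)=\int\frac{d\pp}{(2\pi)^2}\,(e^{-i\pp\xx}-1)\,\mathsf D^{-1}\hat F(\pp).
\]
The geometric series shows that $\mathsf D^{-1}\hat F$ is symmetric. It is also
even, and bounded by $C\epsilon\hat f/|\pp|^2$. So $\Delta$ is smooth, symmetric and
even, it obeys the stated bound, $\Delta(0)=0$, and
$\partial_\om\Delta_{aa'}=F_{aa'}$.

Let $F^\infty$ be $F$ with $\hat f$ replaced by $1$. From \eqref{Kv},
\[
\sum_{a'}\lambda_{aa'}\rho_{a'}=\frac\pi4\sum_{\alpha,\chi}e^\alpha_s
(v_\alpha-\chi\om c)(K_\alpha^{-1}+\chi\om)(N^\alpha+\chi I^\alpha/v_\alpha).
\]
Since $\partial_\om w_{\alpha,\chi}=v_\alpha-\chi\om c$, \eqref{sol} gives
$F^\infty_{aa'}=\partial_\om\Delta^\infty_{aa'}$. The difference $F-F^\infty$ is
$O(|\xx|^{-1})$ near $0$. It is $O(|\xx|^{-3})$ at infinity, because its Fourier
transform is a symbol of order $1$ at $\pp=0$. Its convolution with the free
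propagator therefore tends to zero. Subtracting this convolution from
$\Delta-\Delta^\infty$ leaves an entire function of $cx_0+i\om x$ with at most
logarithmic growth, that is, a constant.

We prove \eqref{exact} by induction on the number $2n$ of fields. Both sides vanish
unless each species is neutral. Let $E$ be the exponent in \eqref{exact}. By
\eqref{SD}, $e^{-E}\la X\ra$ is annihilated by $\partial_{\om_i}$ in each variable,
up to contact terms. When two conjugate fields are at the same point they drop out
of $E$. By the inductive hypothesis, the contact terms are then those of
$\la X\ra_0$. So the Fourier transform of $e^{-E}\la X\ra-\la X\ra_0$ is supported
at the origin, and this difference is a polynomial.

Now smear the fields with $\phi$ and dilate a configuration of distinct points by
$R$. By neutrality, $e^E$ scales as $R^{O(n\epsilon)}$. If the polynomial were not
zero, $|\la X\ra|$ would be at least $R^{-Cn\epsilon}$ for a generic configuration
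and large $R$. But it is $O(R^{-n+Cn\epsilon})$ by Lemma \ref{lemtree}(b).
\end{proof}

Let $t$ be a product of at most four smeared fields of different species. By
\eqref{exact} and the fast decay of $\phi$, $\la t_\xx\bar t_0\ra$ is asymptotic to
a constant times
\[
E_t(\xx)=\prod_{\alpha,\chi}w_{\alpha,\chi}^{-(Q_\alpha+\chi K_\alpha\tilde Q_\alpha)^2/8K_\alpha}.
\]
The constant is close to its free value, so it is not zero. The same holds for
$W^\mu$ and $P^\mu$, each of which is the sum of two monomials with opposite spin
charges. Explicitly:
\begin{equation}\label{table}
\begin{array}{c|cccc}
t&W^0,W^3&W^1,W^2&\Pi_\om&U^\pm\\ \hline
\rule{0pt}{14pt}E_t&r_C^{-K_C}r_S^{-K_S}&r_C^{-K_C}r_S^{-1/K_S}&
w_{C,\om}^{-2}\,r_C^{2-K_C-1/K_C}&r_S^{-4K_S^{\pm1}}
\end{array}
\end{equation}
The function $E_{P^\mu}$ is $E_{W^\mu}$ with $K_C$ replaced by $1/K_C$. We call
$-2X_t$ the degree of homogeneity of $E_t$. In particular
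$X_\psi=\sum_\alpha(K_\alpha+K_\alpha^{-1})/8$. For $t=n^\alpha,j^\alpha$ we set
$E_t=\Theta_\alpha$ and $X_t=1$.

\subsection{The fixed points}

\begin{proposition}\label{propfix}
Let $b=(u,0,0,y_3)$ be a small axial point, and take an effective model whose flow
converges to $b$.

{\rm(a)} One has $\Phi(b)=b$. For $t=\psi,W^\mu,P^\mu,\Pi_\om,n^\alpha,j^\alpha$ one
has $\bar m^t(b)=d_t-X_t$. Moreover $\Lambda_\pm=\gamma^{2-2K_S^{\pm1}}$.

{\rm(b)} For these $t$ there are constants $c_t(b)\ne0$ such that
\[
G_{\underline t}(\underline\xx;b)=\lim_{h\to-\infty}
\Big[\prod_ic_{t_i}(b)\gamma^{-X_{t_i}h}\Big]
\big\la t_1(\gamma^{-h}\xx_1);\dots;t_q(\gamma^{-h}\xx_q)\big\ra .
\]

{\rm(c)} The numbers $K_\alpha,v_\alpha$ depend only on $b$ and are of class $C^5$.
The functions $K_C,v_C,v_S$ are even in $y_3$, and $\log K_S$ is odd.
\end{proposition}

\begin{proof}
By (R3) and \eqref{red}, $\Phi(b)=b$ and $\xi_h\to\bar\xi(b)$ exponentially fast.
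So $\gamma^{\bar m^th}Y^t_h$ has a non zero limit, which we call $1/c_t$. By
\eqref{corr} and \eqref{lip}, with $\mathbf e=(0,1)$,
\[
\la t(\gamma^{-h}\mathbf e);\bar t(0)\ra=c_t^{-2}\gamma^{2(d_t-\bar m^t)h}
\,[G_{t\bar t}(\mathbf e,0;b)+o(1)].
\]
Here $G_{t\bar t}(\mathbf e,0;b)\ne0$, because it is close to its free value.
Comparison with $E_t$ gives $d_t-\bar m^t=X_t$. Then (b) follows from \eqref{corr}.

For $U^\pm$, put $\varrho_h=Y_h/Y_{h+1}$ and divide \eqref{quart} by $Y_h$. Since
$|c_k^\pm-\delta_{k0}|\le C\epsilon\gamma^{-\vartheta k}$, induction gives
$|\varrho_h-1|\le C\epsilon$. Subtracting \eqref{char} we find, for some $\theta>0$,
\[
|\varrho_{h-1}-\Lambda_\pm|\le C\epsilon\sum_{k\ge0}\gamma^{-\vartheta k/2}
|\varrho_{h+k}-\Lambda_\pm|+C\gamma^{\theta h}.
\]
By induction, $\varrho_h\to\Lambda_\pm$ exponentially fast. The previous comparison
now gives $2-\log_\gamma\Lambda_\pm=X_{U^\pm}=2K_S^{\pm1}$.

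Finally, by (a), (b) and \eqref{NN},
\begin{equation}\label{mW}
\bar m^{W^0}=1-\frac{K_C+K_S}2,\qquad \bar m^{W^1}=1-\frac{K_C+K_S^{-1}}2,\qquad
v_\alpha^2=-\frac{G_{n^\alpha n^\alpha}((1,0),0;b)}{G_{n^\alpha n^\alpha}((0,1),0;b)}.
\end{equation}
The last formula also holds with $j^\alpha$ in place of $n^\alpha$. These equations
determine $K_\alpha$ and $v_\alpha$ as smooth functions of $b$. The map $R_1$ reverses
$y_3$, fixes $n^C$, and exchanges $W^0$ with $W^1$ and $n^S$ with $j^S$. This gives
the parities.
\end{proof}

\section{Logarithmic Corrections and Spin-Charge Separation}\label{sec4}

\subsection{The universal coefficients}

By Proposition \ref{propfix}(c), on the axial points
\[
\log K_S=\varkappa(u)\,y_3+O(y_3^3)
\]
for some smooth function $\varkappa$. We do not compute it. The point of the next
lemma is that it determines all the coefficients which we need.

\begin{lemma}\label{lemcoef}
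For $b=(u,g,g,g)$, one has $\Phi(b)=(u',g',g',g')$, with $u'=u+O(g^3)$ and
\begin{equation}\label{inv}
\frac1{g'}=\frac1g+2\varkappa\log\gamma+2\varkappa^2g\log\gamma+O(g^2).
\end{equation}
Moreover
\begin{equation}\label{mexp}
\bar m^t(b)=\bar m^t(u,0)+\zeta_t\,\varkappa g+O(g^2),
\end{equation}
where $\zeta_t=-3/2$ for $t=W^0,P^0$, $\zeta_t=1/2$ for $t=W^3,P^3$, and $\zeta_t=0$
for $t=\psi,\Pi_\om,n^\alpha,j^\alpha$.
\end{lemma}

\begin{proof}
The $u$ component of $\Phi$ is invariant under $\mathcal S$. The only invariant
polynomials in $y$ of degree at most two are the combinations of $1$ and $|y|^2$.
Since the axial points are fixed, $u'=u+O(|y|^3)$.

The $y_3$ component is even under $R_3$, odd under $R_1$, and symmetric in
$y_1,y_2$. Up to degree three it is therefore a combination of $y_3$, $y_1y_2$,
$y_3^3$ and $y_3(y_1^2+y_2^2)$. Using again the fixed points,
\[
\Phi_{y_3}=y_3-\beta_1(u)\,y_1y_2+\beta_2(u)\,y_3(y_1^2+y_2^2)+O(|y|^4).
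\]
The other two components are obtained by permutation. At an axial point this gives
$\Lambda_\pm=1\mp\beta_1y_3+\beta_2y_3^2+O(y_3^3)$, and so
\[
\log\Lambda_\pm=\mp\beta_1y_3+(\beta_2-\beta_1^2/2)\,y_3^2+O(y_3^3).
\]
On the other hand, by Proposition \ref{propfix}(a),
\[
\log\Lambda_\pm=(2-2K_S^{\pm1})\log\gamma
=(\mp2\varkappa y_3-\varkappa^2y_3^2)\log\gamma+O(y_3^3).
\]
Hence $\beta_1=2\varkappa\log\gamma$ and $\beta_1^2-2\beta_2=2\varkappa^2\log\gamma$.
On the diagonal, $g'=g-\beta_1g^2+2\beta_2g^3+O(g^4)$. Thus
$1/g'=1/g+\beta_1+(\beta_1^2-2\beta_2)g+O(g^2)$, which is \eqref{inv}.

The function $\bar m^{W^0}$ is symmetric in the $y_i$, so its linear part is
$\beta_0(y_1+y_2+y_3)$. By covariance under $R_i$, the linear part of $\bar m^{W^i}$
is $\beta_0(y_i-y_j-y_k)$, where $\{i,j,k\}=\{1,2,3\}$. At an axial point,
\eqref{mW} gives
\[
2\beta_0y_3+O(y_3^2)=\bar m^{W^0}-\bar m^{W^1}=-\frac{K_S-K_S^{-1}}2
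=-\varkappa y_3+O(y_3^2).
\]
So $\beta_0=-\varkappa/2$. On the diagonal the linear parts are then
$-\frac32\varkappa g$ for $W^0$ and $\frac12\varkappa g$ for $W^i$. The same argument
applies to $P^\mu$.

For the remaining operators, $\bar m^t$ is invariant under $R_3$, so it has no term
linear in $y_1$ or $y_2$. It has no term linear in $y_3$ either, since $X_t$ is even
in $y_3$.
\end{proof}

\subsection{The flow of the Hubbard model}

Let $b_*=(u_*,0)$. The constants in our theorems are
\[
K=K_C(b_*),\qquad v_\alpha=v_\alpha(b_*),
\]
and $K_S(b_*)=1$ by Proposition \ref{propfix}(c). By \eqref{Kv}, (R2) and (R3),
$K=1+O(\lambda)$, $v_\alpha=v_F+O(\lambda)$ and
$v_C-v_S=g_4/\pi+O(\lambda^2)=2\lambda\hat v(0)/\pi+O(\lambda^2)$. From now on $X_t$
and $\varkappa$ are evaluated at $b_*$.

By (R2), \eqref{red} and Lemma \ref{lemcoef}, $u_{h-1}-u_h=O(|h|^{-3})$, so that
$u_h=u_*+O(h^{-2})$. Since $1/g_h$ grows linearly, \eqref{inv} forces $\varkappa>0$.
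In terms of $\ell_h=1/(2\varkappa g_h)$, equation \eqref{inv} becomes
\begin{equation}\label{ellrec}
\ell_{h-1}=\ell_h+\log\gamma+\frac{\log\gamma}{2\ell_h}+O(h^{-2}),\qquad
\log\frac{\ell_{h-1}}{\ell_h}=\frac{\log\gamma}{\ell_h}+O(h^{-2}).
\end{equation}
Hence $\ell_h-\frac12\log\ell_h-|h|\log\gamma$ has summable increments, and
\begin{equation}\label{ell}
\ell_h=\ell(\gamma^{-h})+O(1).
\end{equation}

By \eqref{mexp}, $m^t_h=d_t-X_t+\zeta_t/(2\ell_h)+O(h^{-2})$. By \eqref{ellrec}, the
ratio of two consecutive values of $\gamma^{(d_t-X_t)h}\ell_h^{-\zeta_t/2}Y^t_h$ is
then $1+O(h^{-2})$. Therefore there are constants $C_t\ne0$ such that
\begin{equation}\label{Y}
\gamma^{d_th}Y^t_h=C_t\,\gamma^{X_th}\,\ell_h^{\zeta_t/2}\,[1+O(|h|^{-1})].
\end{equation}

\subsection{Comparison with the solvable model}

Let $\hat b_h=(u_h,0,0,g_h)$ be the axial point obtained by dropping two of the
three spin couplings of the Hubbard model.

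\begin{lemma}\label{lemcomp}
In the $C^1$ norm on compact sets of distinct points,
\begin{equation}\label{comp1}
G_{\underline t}\big(\cdot\,;(\xi_{h+k})_k\big)=G_{\underline t}(\cdot\,;b_*)+O(|h|^{-1}).
\end{equation}
If $\underline t$ is $(t,t)$, $(t,\psi^-_a,\psi^+_a)$ or $(\psi^-_a,\psi^+_a)$, with
$t=n^\alpha$ or $j^\alpha$, then
\begin{equation}\label{comp2}
G_{\underline t}\big(\cdot\,;(\xi_{h+k})_k\big)=G_{\underline t}(\cdot\,;\hat b_h)+O(h^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{red} and Lemma \ref{lemcoef}, $|\xi_{j-1}-\xi_j|\le C(1+|j|)^{-2}$ for all
$j$. Hence $|\xi_{h+k}-\bar\xi(b_h)|\le C(1+|k|)^3h^{-2}$. By \eqref{lip}, the left
sides are equal to $G_{\underline t}(\cdot\,;b_h)+O(h^{-2})$. Since
$b_h-b_*=O(|h|^{-1})$, \eqref{comp1} follows. In the cases listed,
$G_{\underline t}(\cdot\,;b)$ is invariant under $R_3$, so it is even in $(y_1,y_2)$.
This gives \eqref{comp2}.
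\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}, except for $\Omega^{(0)}_C$ and $\Omega^{(0)}_S$]
Apply Lemma \ref{lemtree}(b) with $1\le\gamma^h|\xx|<\gamma$. The remainder is
$O(|\xx|^{-2-\vartheta})$. By the phase symmetries only the pairs $(t,\bar t)$
contribute, and the functions $\mathcal G_{t\bar t}$ are even in $\xx$. This gives the
decomposition into $\Omega^{(0)}_\alpha$ and $\cos(2p_Fx)\Omega^{(1)}_\alpha$.

By Proposition \ref{propfix}(b), $G_{t\bar t}(\cdot\,;b_*)$ is a non zero multiple of
$E_t$. Inserting \eqref{ell}, \eqref{Y} and \eqref{comp1} in \eqref{corr} we get, for
$t=W^\mu,P^\mu,\Pi_\om$,
\[
\mathcal G_{t\bar t}(\xx)=A_t\,\ell(|\xx|)^{\zeta_t}E_t(\xx)\,[1+O(\ell^{-1})],
\qquad A_t\ne0,
\]
with the corresponding bound on the gradient of the error. It remains to read $E_t$
from \eqref{table} with $K_S=1$. The two constants $A_{\Pi_\om}$ are equal by
reflection, and $\sum_\om w_{C,\om}^{-2}=2\Theta_C$.
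\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $\zeta_\psi=0$ and $2X_\psi=1+\eta$. By \eqref{corr}, \eqref{Y},
\eqref{comp1} and Proposition \ref{propfix}(b), each truncated correlation of $2n$
fields is, up to $O(r^{-n(1+\eta)}/\log r)$, the sum over $\underline\om$ of the phases
times the scaling limit of the effective model attached to $b_*$, with one constant
factor for each field. Expanding in truncated correlations, the same holds for the
full ones.

By Lemma \ref{lemsol} and neutrality, this scaling limit is
\[
e^{-nC_{aa}}\la X\ra_0\exp\sum_{i<j}\eps_i\eps_j\Delta^\infty_{a_ia_j}(\xx_i-\xx_j),
\]
where $C_{aa}$ does not depend on $a$, by symmetry. By Cauchy's determinant formula,
the velocity $c$ cancels between $\la X\ra_0$ and the last term of $\Delta^\infty$, so
we may replace it by $v_S$ in both. Since $K_S=1$, this turns $\la X\ra_0$ into
$S^0_{\underline\om}$ and $e^{\Delta^\infty_{aa'}}$ into $\Gamma_{\om,\om'}$. The
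resulting constant $A$ is not zero. It is positive because
$\la a^-_{(0,x_0),s}a^+_{0,s}\ra\ge0$ for $x_0>0$.
\end{proof}

\section{Susceptibilities and Drude Weights}\label{sec5}

\subsection{Normalization of the densities}

Fix $\alpha=C$ or $S$, and take an effective model attached to $\hat b_h$. With its
parameters, define
\[
\mathsf n_h=\frac{Y^{n^\alpha}_h\,c_{n^\alpha}(\hat b_h)}{1-\nu_\alpha-\nu'_\alpha},\qquad
\mathsf j_h=\frac{Y^{j^\alpha}_h\,c_{j^\alpha}(\hat b_h)}{c\,(1+\nu_\alpha-\nu'_\alpha)},
\]
where the $Y_h$ are those of the lattice operators $\rho^\alpha$ and $J^\alpha$. These
sequences are bounded: the $Y_h$ by \eqref{Y}, and the $c_t$ by Proposition
\ref{propfix}(b) and \eqref{NN}, since $G_{tt}$ is bounded.

Consider the correlations in \eqref{comp2} at distances of order $\gamma^{-h}$. By
Proposition \ref{propfix}(b), the non oscillating parts of $\rho^\alpha$ and
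$J^\alpha$ act in them as $\mathsf n_hN^\alpha$ and $\mathsf j_hI^\alpha$ act in the
scaling limit of this model, up to an error $O(h^{-2})$ in the units of scale $h$.

\begin{lemma}\label{lemnorm}
$\mathsf n_h=1+O(h^{-2})$ and $\mathsf j_h=1+O(h^{-2})$.
\end{lemma}

\begin{proof}
Let $\mathbf e=(0,1)$ and $X=a^-_{\gamma^{-h}\mathbf e,+}a^+_{0,+}$. The interaction
commutes with $\rho^\alpha_z$, so that
$[H,\rho^\alpha_z]=-i(J^\alpha_z-J^\alpha_{z-1})$. Including the jumps due to the time
ordering,
\[
\partial_{z_0}\la\rho^\alpha_\zz;X\ra
+i\big(\la J^\alpha_{z,z_0};X\ra-\la J^\alpha_{z-1,z_0};X\ra\big)
=\big[\delta_0(\zz)-\delta_{\gamma^{-h}\mathbf e}(\zz)\big]\la X\ra .
\]
Test this identity with $\varphi(\gamma^h\zz)$, where $\varphi$ is smooth, has compact
support, and is constant near $0$ and near $\mathbf e$. After moving the derivatives to
$\varphi$, only points at mutual distances of order $\gamma^{-h}$ appear, so Lemma
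\ref{lemtree}(b) applies. Divide by $\la X\ra$, which is of order $\gamma^{(1+\eta)h}$.

The terms containing $W^\alpha$ are $C^1$ functions of $\gamma^h\zz$ multiplied by
$e^{\pm2ip_Fz}$. After one summation by parts they are $O(\gamma^{h/2})$. The
remainders and the errors of the Riemann sums are also exponentially small. By
\eqref{comp2} we obtain
\begin{equation}\label{flux}
-\int d\zz\,\big(\mathsf n_h\,N\,\partial_{z_0}\varphi+i\,\mathsf j_h\,I\,\partial_z\varphi\big)
=\varphi(0)-\varphi(\mathbf e)+O(h^{-2}).
\end{equation}
Here $N(\zz)$ and $I(\zz)$ are the functions \eqref{sol} with
$\varsigma=\delta_0-\delta_{\mathbf e}$ and $\tilde\varsigma=0$. Indeed the two values
of $\om$ have the same two-point function at $\mathbf e$, and opposite charges
$\tilde Q$.

By the first equation in \eqref{hydro}, \eqref{flux} holds with no error if
$\mathsf n_h$ and $\mathsf j_h$ are replaced by $1$. Subtracting $\mathsf j_h$ times
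that identity,
\[
(\mathsf j_h-\mathsf n_h)\int N\,\partial_{z_0}\varphi
=(1-\mathsf j_h)\,[\varphi(0)-\varphi(\mathbf e)]+O(h^{-2}).
\]
As $h\to-\infty$, $N$ converges to a function which is not constant in $z_0$. So we can
choose $\varphi$ vanishing near $0$ and $\mathbf e$, with the integral bounded away
from zero. This gives $\mathsf j_h-\mathsf n_h=O(h^{-2})$. A second choice, with
$\varphi(0)=1$ and $\varphi(\mathbf e)=0$, gives $\mathsf j_h=1+O(h^{-2})$.
\end{proof}

By Proposition \ref{propfix}(c), up to errors $O(h^{-2})$,
\[
K_C(\hat b_h)=K,\qquad v_\alpha(\hat b_h)=v_\alpha,\qquad
K_S(\hat b_h)=1+\varkappa g_h=1+\frac1{2\ell_h}.
\]
Put $k_C(r)=K$ and $k_S(r)=1+1/(2\ell(r))$. Then \eqref{NN}, \eqref{ell},
\eqref{comp2} and Lemma \ref{lemnorm} give
\begin{equation}\label{neutral}
\mathcal G_{n^\alpha n^\alpha}=\frac{k_\alpha(|\xx|)}{\pi^2}\Theta_\alpha
+O\Big(\frac1{|\xx|^2\ell^2}\Big),\qquad
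\mathcal G_{j^\alpha j^\alpha}=\frac{v_\alpha^2k_\alpha(|\xx|)}{\pi^2}\Theta_\alpha
+O\Big(\frac1{|\xx|^2\ell^2}\Big),
\end{equation}
and the gradients of the errors are $O(|\xx|^{-3}\ell^{-2})$. Since
$\Omega^{(0)}_\alpha=\mathcal G_{n^\alpha n^\alpha}$, this completes the proof of
Theorem \ref{th1}.

\subsection{Proof of Theorem \ref{th2}}

The function $\Omega_\alpha$ is bounded. Its restriction to a bounded set, and the
remainder $O(|\xx|^{-2-\vartheta})$, have H\"older continuous Fourier transforms. The
same holds near $\pp=0$ for the oscillating term, after a summation by parts in $x$,
because $\nabla\Omega^{(1)}_\alpha=O(|\xx|^{-5/2})$.

Let $V$ be $\Omega^{(0)}_\alpha$, smoothly set to zero near the origin. Since
$\nabla V=O(|\xx|^{-3})$, comparison on each interval $[x,x+1]$ shows that its lattice
transform is $ip/(e^{ip}-1)$ times its transform $\hat V$ on $\mathbb R^2$, plus a
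H\"older continuous function.

Fix $r$ large and decompose $V$ with a smooth dyadic partition of unity, whose $k$-th
element is supported where $|\xx|$ is of order $2^kr$, $k\in\mathbb Z$. If $|\pp|$ is
of order $1/r$, an integration by parts gains a factor $2^{-k}$ for $k>0$. So $\hat V$
is continuous for $\pp\ne0$, and it is $O(\log r)$.

On the $k$-th shell, \eqref{neutral} gives
\[
V=\frac{k_\alpha(r)}{\pi^2}\Theta_\alpha+V_r,\qquad
|V_r|+|\xx||\nabla V_r|\le\frac{C(1+|k|)^3}{|\xx|^2\,\ell(r)^2}.
\]
This also holds near the origin, where $|k|$ is at least of order $\ell(r)$. Now take
$|\pp|=|\pp'|=1/r$ and integrate against $e^{i\pp\xx}-e^{i\pp'\xx}$. For $k\le0$ this
difference is $O(2^k)$, and for $k>0$ we integrate by parts. The $k$-th piece of $V_r$
thus contributes at most $C2^{-|k|}(1+|k|)^3\ell(r)^{-2}$, which is summable.

Away from the origin $\Theta_\alpha=\partial_x^2\log r_\alpha$, so its transform is
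$2\pi v_\alpha p^2/(p_0^2+v_\alpha^2p^2)$, up to a constant. Therefore
\begin{equation}\label{diff}
\hat\Omega_\alpha(\pp)-\hat\Omega_\alpha(\pp')=
\frac{2k_\alpha(r)}{\pi v_\alpha}\Big[\frac{v_\alpha^2p^2}{p_0^2+v_\alpha^2p^2}
-\frac{v_\alpha^2p'^2}{p_0'^2+v_\alpha^2p'^2}\Big]+O(\ell(r)^{-2}).
\end{equation}
By the second formula in \eqref{neutral}, the same holds for $\hat D_\alpha$, with the
main term multiplied by $-v_\alpha^2$.

The continuity equation and the equal time commutator of $\rho^\alpha$ with $J^\alpha$
give the lattice Ward identity
\[
p_0^2\,\hat\Omega_\alpha(\pp)=2(1-\cos p)\,\hat D_\alpha(\pp).
\]
For $\alpha=C$ this is in \cite[\S1.2]{BFM}. For $\alpha=S$ the commutator is the same,
because $(e^S_s)^2=1$. By continuity, $\hat\Omega_\alpha(0,1/r)=0$ and
$\hat D_\alpha(1/r,0)=0$. Choosing these points as $\pp'$ in \eqref{diff} gives
\eqref{four}. \qed

\appendix
\section{Trees with Observables}\label{app}

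We prove Lemma \ref{lemtree}. Each observable is a {\it special endpoint}, placed at
a fixed point $\xx_i$. The argument is that of \cite[\S5]{BM01}, with the dimensions
adapted to our operators.

\medskip\noindent{\it Power counting.}
On scale $j$, measure lengths in units $\gamma^{-j}$ and fields in units
$\gamma^{j/2}$. On passing to scale $j-1$, a cluster is multiplied by
$\gamma^{-|P_v|/2-r_v}$, and by $\gamma^2$ for the integration over its position. This
is the origin of \eqref{tree}.

For a cluster which contains a special endpoint, the factor $\gamma^2$ is absent. If
$k$ such clusters are joined by a spanning tree, we bound $k-1$ of its lines in the
supremum norm, so that each remaining component contains exactly one of them. We
integrate the other lines, and bound the Gram determinants as before. There are two
cases.
\begin{enumerate}
\item The cluster contains exactly one special endpoint $t$. Then $|P_v|\ge2d_t$, since
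it must be connected to the rest and $|P_v|-2d_t$ is even. For $t=U^\pm$ we also use
the conservation of the four charges, valid when $y_1=y_2=0$. If $|P_v|=2d_t$, the local
part is obtained by moving all the fields to $\xx_i$, and it defines $Y^t$. The
remainder contains a difference $\psi_{\mathbf y}-\psi_{\xx_i}$, so $r_v=1$, as for an
ordinary quartic cluster. We set aside a factor $\gamma^{-d_t}$ and put
$D_v=|P_v|/2-d_t+r_v$.
\item The cluster contains several special endpoints. We subtract nothing and put
$D_v=|P_v|/2$.
\end{enumerate}
In all cases $D_v\ge|P_v|/6$. Half of $D_v$ absorbs the factors
$\gamma^{C\epsilon|P_v|}$ and the ratios $|Y^t_j/Y^t_{j'}|\le\gamma^{C\epsilon|j-j'|}$.
From the other half we can extract $\gamma^{-\vartheta k}$, where $k$ is the difference
between the extreme scales of the tree, and still perform the sums in (R1).

\medskip\noindent{\it The flow.}
The local coefficients on scale $h-1$ are sums over the trees with at most one special
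endpoint. In the Dirac expansion they depend on $h$ only through
$(\xi_h,\xi_{h+1},\dots)$, by scale covariance, and each tree is analytic in these
variables. Grouping the trees by their highest scale, we see that the sums have short
memory. This property is preserved by the field rescaling and by the logarithm defining
$m^t$, which are analytic operations. This defines $B$. Its linear part is as stated,
because the tadpoles of the odd Dirac propagator vanish. It is covariant, because so are
the propagators and the localization.

The local coefficient of a quartic term is the integral of its kernel. So it is
unchanged if the position of the special endpoint $U^\pm$ is integrated. But then
$U^\pm+\bar U^\pm$ is just a variation of $y$ in the direction $(1,\pm1,0)$. Hence the
Dirac trees for $Y^{U^\pm}$ are those of the linearization of $B_{y_1}$ in this
direction, which is the main term of \eqref{quart}.

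\medskip\noindent{\it The correlations.}
Let $j_i$ be the scale on which the $i$-th special endpoint first joins another one, and
$j=\max_ij_i$. The factors set aside give $\prod_i\gamma^{d_{t_i}j_i}|Y^{t_i}_{j_i}|$.
Relative to the square bracket in \eqref{corr}, this is at most
$\prod_i\gamma^{d_{t_i}(j-h)+C\epsilon|j-h|}$.

Two of the points are joined by a path of $O(n+q)$ lines of scale $\ge j$, where $n$ is
the number of the other endpoints. One of these lines has length at least
$\gamma^{-h}/C(n+q)$. Its decay gives a factor $C_M(n+q)^{M+1}(1+\gamma^{j-h})^{-M}$,
for any $M$. For $M$ large, the product of the two factors is at most
$C(n+q)^{M+1}\gamma^{-|j-h|/2}$.

So the sum over the trees converges, for $\epsilon$ small independently of $q$. The
trees with $\max_v|h_v-h|=k$ contribute $O(\gamma^{-\vartheta k})$. This defines
$G_{\underline t}$ and proves its short memory. The right side of \eqref{corr} is the
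sum of all the Dirac trees, so it does not depend on $h$.

By translation covariance, a derivative in $\xx_i$ can be moved to the external fields of
the largest cluster which contains only the $i$-th special endpoint. These fields are
contracted on scales $\le j$. So the derivative costs $C(n+q)\gamma^j$, and the $C^1$
bound follows.

\medskip\noindent{\it The two models.}
On the lattice, the sum over the position of a local vertex equals the integral, since
the total momentum of its fields is smaller than $2\pi$. By (R2) and (R3), the true
expansion then differs from the Dirac one only by the trees of two kinds:
\begin{itemize}
\item those which reach scale $0$, including all those with an irrelevant endpoint;
\item those which contain the relevant coupling or a correction to a propagator.
\end{itemize}
The first kind has $k\ge|h|$. The second has an additional factor
$\gamma^{\vartheta(h+k)}$. By the short memory bound, after lowering $\vartheta$, both
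sum to $O(\gamma^{\vartheta h})$ in the units of scale $h$. In the flow equations every
such tree contains an interaction, which gives a further factor $\epsilon$.

These are the remainders in (a), (b) and (c). Finally, the bounds $|z_h|,|m^t_h|\le
C\epsilon$ follow by induction from the flow equations, since $|b_h|\le C\epsilon$ by
(R2) and (R3). \qed

\end{document}
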